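\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\pcap}{\mathrm{pCap}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A second moment proof of the existence of capacity\\
in high dimensional critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselah, Schapira and Sousi proved that in high dimensional critical
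percolation the probability of connecting a far away point to a finite set,
divided by the two point function, has a limit, called the p-capacity of the
set. Their proof relies on the construction of the Incipient Infinite Cluster
(IIC) and on the one-arm exponent. We give a short proof whose only inputs are
the two point function asymptotic and the BK inequality. It is a second moment
argument in which no constant is lost. The existence of the IIC, as a random set
of vertices, comes out as a corollary. The same estimates also give their second
main result, on hitting probabilities for the IIC, with no need for regular
points or large deviations.

\bigskip
\noindent MSC 2020 \emph{subject classifications.} Primary 60K35, Secondary 82B43.
\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary construction of the percolation
capacity of Asselah, Schapira and Sousi~\cite{ASS}. We work in their setting.
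Thus $d>6$, the lattice $\Z^d$ carries either its nearest neighbour edges or a
finite range spread-out edge set, and $\P$ is the law of Bernoulli bond
percolation at the critical parameter $p=p_c\in(0,1)$. We write $\cC(x)$ for the
set of vertices in the open cluster of $x$, and $x\lr A$ when $\cC(x)$ meets $A$.
As in~\cite{ASS}, the standing assumption is that the two point function
$\tau(z)=\P(0\lr z)$ satisfies
\begin{equation}\label{twopoint}
\tau(z)\sim a_d\,\|z\|^{2-d}\qquad\text{as }\|z\|\to\infty,
\end{equation}
for some $a_d>0$. This holds for the nearest neighbour model when
$d>10$~\cite{Hara,FvdH}, and for sufficiently spread-out models when
$d>6$~\cite{HvdHS}.

The following is the main theorem of~\cite{ASS}.

\begin{theorem}[{\cite[Theorem 1.1]{ASS}}]\label{thm.pcap}
For every finite $A\subset\Z^d$, the limit
\[
\pcap(A)=\lim_{\|z\|\to\infty}\frac{\P(z\lr A)}{\tau(z)}
\]
exists and is finite.
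\end{theorem}

The proof in~\cite{ASS} decomposes $\{z\lr A\}$ according to its last pivotal
edge, and approximates the resulting events by local ones. For this it uses the
one-arm estimate of Kozma and Nachmias~\cite{KN11} and the fact that the Incipient
Infinite Cluster (IIC) has one end. The convergence itself is supplied by the
existence of the IIC measure, that is, of $\lim_{\|z\|\to\infty}\P(E\mid 0\lr z)$
for local events $E$. A shorter variant, based on ordering the points of $A$, is
indicated in the introduction of~\cite{ASS} and needs the same input.

That input is the hard part. Van der Hofstad and J\'arai~\cite{vdHJ} obtained it
by a lace expansion, which is also the source of the recent mixing estimate of
Blanc-Renaudie and Hutchcroft~\cite{BRH}. Under two point function bounds alone it
is due to Chatterjee, Chinmay, Hanson and Sosoe~\cite{CCHS25}. They implement
Kesten's scheme~\cite{Kes} by means of the one-arm exponent, restricted two point
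function estimates, regularity of spanning clusters and a contraction theorem for
products of positive matrices.

Here we derive Theorem~\ref{thm.pcap} directly from~\eqref{twopoint} and the BK
inequality. We know of no earlier proof that does without the IIC. In fact the
implication can now be run in the opposite direction.

\begin{corollary}\label{cor.IIC}
Let $z\in\Z^d$. As $\|w\|\to\infty$, the law of $\cC(z)$ given $\{z\lr w\}$
converges weakly on $\{0,1\}^{\Z^d}$.
\end{corollary}

We denote by $\cC_\infty(z)$ a random set with the limiting law. It is the vertex
set of the IIC rooted at $z$, see also Remark~\ref{rem.edges}. The two preliminary
lemmas used for Theorem~\ref{thm.pcap} also lead to the second main result
of~\cite{ASS}.

\begin{theorem}[{\cite[Theorem 1.2]{ASS}}]\label{thm.IIC}
There are constants $c,C>0$ such that for every finite $A\subset\Z^d$ and all $z$
of sufficiently large norm (depending on $A$),
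\[
c\cdot\pcap(A)\le\|z\|^{d-4}\cdot\P\big(\cC_\infty(z)\cap A\ne\emptyset\big)
\le C\cdot\pcap(A).
\]
\end{theorem}

For the upper bound we follow~\cite{ASS}. The lower bound is proved there with the
one-arm exponent, half-space estimates, large deviations for pioneers and regular
points. None of these is needed below.

Several of our tools are borrowed. Conditioning on one cluster and bounding its
effect on another by a triangle diagram, as in Lemmas~\ref{lem.avoid}
and~\ref{lem.triangle}, goes back to Aizenman and Newman~\cite{AN}. Making that
diagram small by moving the two clusters apart, and then joining them by a local
modification, is also classical, see~\cite{AN,BA,KN09}. Open straight segments
play this role in the line-good points of~\cite{ASS}. The second moment method is
a standard way to bound hitting probabilities from below by a capacity, up to a
constant~\cite{FS,BPP,ASS}. Summing over many scales to make its diagonal terms
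negligible is familiar from the Kochen--Stone lemma~\cite{KS}. What we believe to
be new is the choice of a variable for which the method is asymptotically exact,
and the observation that the resulting lower bound forces convergence.

\textbf{Organisation}: Section~\ref{sec.prelim} contains the two preliminary
lemmas and an outline of the argument. We prove Theorem~\ref{thm.pcap} and
Corollary~\ref{cor.IIC} in Section~\ref{sec.pcap}, and Theorem~\ref{thm.IIC} in
Section~\ref{sec.IIC}.

\textbf{Notation}: The norm $\|\cdot\|$ is Euclidean, $B(0,R)=[-R,R]^d\cap\Z^d$,
$e_1$ is the first basis vector, and $*$ is convolution on $\Z^d$. Constants $C$,
and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, depend only on the
graph. Any further dependence is shown by a subscript, as in $C_A$. Constants may
change from line to line. Both theorems are trivial for the empty set, so $A$ is
always finite and nonempty. We set $h_A(x)=\P(x\lr A)$.

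\section{Preliminaries and overview}\label{sec.prelim}

The function $\tau$ is symmetric and positive. By~\eqref{twopoint} we have
$\tau(x)\asymp(1+\|x\|)^{2-d}$, and
\begin{equation}\label{ratio}
\lim_{\|z\|\to\infty}\frac{\tau(z-x)}{\tau(z)}=1\qquad\text{for each fixed }x.
\end{equation}
Since $\max_{a\in A}\tau(x-a)\le h_A(x)\le\sum_{a\in A}\tau(x-a)$, we also have
\begin{equation}\label{apriori}
C_A^{-1}\,\tau\le h_A\le C_A\,\tau .
\end{equation}
As $d>6$, the usual bounds on convolutions of powers give
\begin{equation}\label{conv}
\tau*\tau(x)\lesssim(1+\|x\|)^{4-d}\qquad\text{and}\qquad
\nabla(x):=\tau*\tau*\tau(x)\lesssim(1+\|x\|)^{6-d}.
\end{equation}

Let $E_1,\dots,E_k$ be increasing events, each of which, whenever it occurs, is
witnessed by a finite set of open edges. The BK inequality
(see~\cite[Section~2.3]{Gri}) says that they occur with pairwise disjoint
witnesses with probability at most $\prod_i\P(E_i)$. Witnesses lying in distinct
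clusters are automatically disjoint. One consequence is the tree-graph
bound~\cite{AN}
\begin{equation}\label{tree}
\P(u\lr A,\ u\lr x)\le\sum_{y}h_A(y)\,\tau(u-y)\,\tau(x-y).
\end{equation}
To see it, take a self-avoiding open path from $u$ to $A$, and let $y$ be the
vertex where an open path from $x$ first meets it.

The first lemma bounds the cost of asking a connection to avoid some other
clusters.

\begin{lemma}\label{lem.avoid}
Let $U\subset\Z^d$ be finite, and let $E$ be an event determined by
$(\cC(a))_{a\in U}$. Then for all $v,z\in\Z^d$,
\[
\frac{\P(E,\ v\lr z,\ z\nlr U)}{\tau(z-v)}
\ge\P(E)-C\sum_x\P(E,\ x\lr U)\big(\tau(x-v)+\tau(x-z)\big).
\]
\end{lemma}

\begin{proof}[\bf Proof]
For a deterministic set $W$, let $q(W)$ be the probability that $v$ and $z$ are
joined by an open path with no vertex in $W$. By the BK inequality,
\[
\tau(z-v)-q(W)\le\sum_{x\in W}\tau(x-v)\,\tau(x-z)
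\le C\,\tau(z-v)\sum_{x\in W}\big(\tau(x-v)+\tau(x-z)\big),
\]
where we used that one of $\|x-v\|$ and $\|x-z\|$ is at least $\|z-v\|/2$. Now
condition on $(\cC(a))_{a\in U}$ and let $W$ be the union of these clusters. The
edges with no endpoint in $W$ keep their product law, so
$\P(E,\,v\lr z,\,z\nlr U)=\E[\mathbf 1_E\,q(W)]$. Inserting the bound on $q(W)$
proves the lemma.
\end{proof}

When $U=A$ and $E\subseteq\{u\lr A\}$, the sum in Lemma~\ref{lem.avoid} is at most
$h_A(u)\big(\Phi_A(u,v)+\Phi_A(u,z)\big)$, where
\[
\Phi_A(u,v)=\sum_x\P(x\lr A\mid u\lr A)\,\tau(x-v).
\]
The second lemma shows that $\Phi_A(u,v)$ is small when $v$ is far from both $u$
and $A$.

\begin{lemma}\label{lem.triangle}
Let $\beta_A(u)=\sup\{h_A(y)/h_A(u):\|y\|\ge\|u\|/2\}$. For all $u,v\in\Z^d$ we
have $\beta_A(u)\le C_A$ and
\[
\Phi_A(u,v)\le\beta_A(u)\,\nabla(v-u)+C_A\,\nabla(v).
\]
\end{lemma}

\begin{proof}[\bf Proof]
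The bound on $\beta_A$ follows from~\eqref{apriori}. Using the BK inequality when
$u\nlr x$ and~\eqref{tree} when $u\lr x$, we get
\[
\P(u\lr A,\ x\lr A)\le h_A(u)\,h_A(x)+\sum_y h_A(y)\,\tau(u-y)\,\tau(x-y).
\]
If $\|y\|\ge\|u\|/2$, then $h_A(y)\le\beta_A(u)h_A(u)$. Otherwise
$\tau(u-y)\lesssim\tau(u)$, and~\eqref{apriori} gives
$h_A(y)\tau(u-y)\le C_A\tau(y)h_A(u)$. Since also
$h_A\le C_A\tau\le C_A\,\tau*\tau$, it follows that
\[
\P(x\lr A\mid u\lr A)\le\beta_A(u)\cdot\tau*\tau(x-u)+C_A\cdot\tau*\tau(x).
\]
Multiplying by $\tau(x-v)$ and summing over $x$ finishes the proof.
\end{proof}

\textbf{Overview:} Suppose that $h_A\approx M\tau$ on average over each of a
sequence of boxes of rapidly growing radii. We want to deduce that
$h_A(z)\ge(M-o(1))\tau(z)$ for \emph{every} distant $z$. To this end we count, in
each box, the open segments of a large fixed length $K$ that are pivotal for
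$\{z\lr A\}$. The clusters at the two ends of a long segment hardly interact, so
the normalised count has mean about $M\tau(z)$. Two segments in different boxes
cut the connection into three pieces, and only one of these involves $A$. So the
product of two counts also has mean at most about $M\tau(z)$. The Cauchy--Schwarz
inequality then gives the lower bound $(M\tau(z))^2/(M\tau(z))=M\tau(z)$.

No separate argument is needed for the upper bound. The same reasoning applies to
$\P(|\cC(z)\cap A|\ge j)$ for each $j\ge1$. These probabilities add up to
$(|A|+o(1))\tau(z)$, which leaves no room for any of the lower bounds to be
strict.

\section{Existence of the p-capacity}\label{sec.pcap}

For $1\le j\le|A|$ and integers $R\ge1$, define
\[
f_j(x)=\P\big(|\cC(x)\cap A|\ge j\big),\qquad
T(R)=\sum_{u\in B(0,R)}\tau(u),\qquad
F_j(R)=\frac1{T(R)}\sum_{u\in B(0,R)}f_j(u).
\]
Then $T(R)\asymp R^2$ and $f_j\le f_1=h_A\le C_A\tau$. In particular $F_j$ is
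bounded. Theorem~\ref{thm.pcap} will follow from the next statement.

\begin{proposition}\label{prop.key}
For each $1\le j\le|A|$,
\[
\liminf_{\|z\|\to\infty}\frac{f_j(z)}{\tau(z)}\ge\limsup_{R\to\infty}F_j(R).
\]
\end{proposition}

To prove it, fix $j$ and write $f=f_j$ and $F=F_j$. Let $K\ge1$ be an integer. For
$u\in\Z^d$ put $u'=u+Ke_1$, and let $L_u$ be the straight path of $K$ nearest
neighbour edges from $u$ to $u'$. Given $z\in\Z^d$, consider the event
\[
D_u=\big\{|\cC(u)\cap A|\ge j,\ \ u'\lr z,\ \ z\nlr A\big\}.
\]
Let $\omega$ be the percolation configuration and $\eta$ an independent copy of
it. Let $\omega^u$ be the configuration that agrees with $\eta$ on the edges of
$L_u$ and with $\omega$ elsewhere, and set
\[
Y_u=p^{-K}\cdot\mathbf 1(L_u\text{ is open in }\omega)\cdot
\mathbf 1(\omega^u\in D_u).
\]
If $Y_u>0$, then $\omega$ is obtained from a configuration in $D_u$ by opening
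$L_u$. Therefore
\begin{equation}\label{support}
Y_u>0\quad\Longrightarrow\quad|\cC(z)\cap A|\ge j\ \text{ in }\omega .
\end{equation}
The reason for resampling is that $\omega^u$ has law $\P$ and is independent of
the state of $L_u$ in $\omega$. Hence $\E[Y_u]=\P(D_u)$ exactly.

\begin{lemma}\label{lem.first}
For all $K\ge1$ and $u\in\Z^d$,
\[
\liminf_{\|z\|\to\infty}\frac{\E[Y_u]}{\tau(z)}
\ge f(u)-C_A\,\tau(u)\big(K^{6-d}+\nabla(u')\big).
\]
\end{lemma}

\begin{proof}[\bf Proof]
The event $\{|\cC(u)\cap A|\ge j\}$ is determined by $(\cC(a))_{a\in A}$ and
implies $u\lr A$. So Lemma~\ref{lem.avoid} gives
\begin{equation}\label{Du}
\P(D_u)\ge\tau(z-u')\Big(f(u)-C\,h_A(u)\big(\Phi_A(u,u')+\Phi_A(u,z)\big)\Big).
\end{equation}
By Lemma~\ref{lem.triangle} and~\eqref{conv}, we have
$\Phi_A(u,u')\le C_A(K^{6-d}+\nabla(u'))$, while $\Phi_A(u,z)\to0$ as
$\|z\|\to\infty$. We conclude using~\eqref{ratio} and~\eqref{apriori}.
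\end{proof}

\begin{lemma}\label{lem.second}
For each $K\ge1$ there is a function $t:\Z^d\to(0,\infty)$, with
$t(x)\sim\tau(x)$ as $\|x\|\to\infty$, such that for all $u,v\in\Z^d$,
\[
\limsup_{\|z\|\to\infty}\frac{\E[Y_uY_v]}{\tau(z)}
\le f(u)\,t(v-u)+f(v)\,t(u-v).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $t(x)=p^{-K}$ if $L_0$ and $L_x$ share a vertex, and otherwise let
\[
t(x)=\tau(x-Ke_1)+\P(L_0\lr L_x)^2 .
\]
A union bound gives $\P(L_0\lr L_x)\le C_K\tau(x)$, so $t\sim\tau$
by~\eqref{ratio}.

If $L_u$ and $L_v$ share a vertex, then by the BK inequality
$\E[Y_uY_v]\le p^{-K}\P(D_u)\le p^{-K}f(u)\tau(z-u')$, which suffices. So assume
that they are disjoint. Let $\sigma$ agree with $\eta$ on $L_u\cup L_v$ and with
$\omega$ elsewhere, so that $\sigma$ has law $\P$. Write $\sigma\cup L$ for
$\sigma$ with the segment $L$ opened. The event that both segments are open in
$\omega$ has probability $p^{2K}$ and is independent of $\sigma$. On this event
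$\omega^u=\sigma\cup L_v$ and $\omega^v=\sigma\cup L_u$. Hence
\[
\E[Y_uY_v]=\P\big(\sigma\cup L_v\in D_u,\ \ \sigma\cup L_u\in D_v\big).
\]

Suppose that the event on the right occurs. From now on clusters and connections
refer to $\sigma$. Opening both segments joins $z$ to $A$, but opening only one of
them does not. Thus each of $A$ and $z$ is connected to one of the segments, and
no segment is connected to both. Up to exchanging $u$ and $v$, we therefore have
\begin{equation}\label{order}
A\lr L_u,\qquad A\nlr L_v,\qquad z\lr L_v,\qquad z\nlr L_u .
\end{equation}
In this case:
\begin{itemize}
\item opening $L_v$ does not change the clusters meeting $A$, so
$|\cC(u)\cap A|\ge j$;
\item opening $L_u$ does not change the cluster of $z$, so $v'\lr z$;
\item opening $L_v$ joins $u'$ to $z$, although $u'\nlr z$, so $u'\lr L_v$;
\item opening $L_u$ joins $v$ to $A$, although $v\nlr A$, so $v\lr L_u$.
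\end{itemize}
So each of $\cC(u')$ and $\cC(v)$ meets both segments, whereas $\cC(u)$ meets only
$L_u$ and $\cC(z)$ meets only $L_v$. If $\cC(u')=\cC(v)$, then the events
\[
\{|\cC(u)\cap A|\ge j\},\qquad\{u'\lr v\},\qquad\{v'\lr z\}
\]
are witnessed in three distinct clusters. If $\cC(u')\ne\cC(v)$, then the first
event, the last event and two copies of $\{L_u\lr L_v\}$ are witnessed in four
distinct clusters. By the BK inequality, the case~\eqref{order} contributes at
most
\[
f(u)\big(\tau(v-u')+\P(L_u\lr L_v)^2\big)\tau(z-v')=f(u)\,t(v-u)\,\tau(z-v').
\]
Adding the symmetric case and using~\eqref{ratio} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop.key}]
Let $M=\limsup_{R\to\infty}F(R)<\infty$. We may assume that $M>0$. Take
$\eps\in(0,M/2)$, and fix $K$ such that $C_AK^{6-d}\le\eps$, with $C_A$ as in
Lemma~\ref{lem.first}. Define
\[
N_R=\frac1{T(R)}\sum_{u\in B(0,R)}Y_u,\qquad
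a(R)=\liminf_{\|z\|\to\infty}\frac{\E[N_R]}{\tau(z)},\qquad
b(r,R)=\limsup_{\|z\|\to\infty}\frac{\E[N_rN_R]}{\tau(z)}.
\]
Since $T(R)\to\infty$, and $\nabla(u')\to0$ as $\|u\|\to\infty$,
Lemma~\ref{lem.first} shows that $a(R)\ge F(R)-\eps-o(1)$. Hence
\begin{equation}\label{mean}
\limsup_{R\to\infty}a(R)\ge M-\eps .
\end{equation}
By Lemma~\ref{lem.second} and the bound $t\le C_K\tau$, for all $R$,
\begin{equation}\label{diag}
b(R,R)\le\frac{2F(R)}{T(R)}\sum_{x\in B(0,2R)}t(x)\le C_{A,K}.
\end{equation}
The same lemma gives, for each fixed $r$,
\begin{equation}\label{offdiag}
b(r,R)\le\frac1{T(r)}\sum_{u\in B(0,r)}
\bigg(\frac{f(u)}{T(R)}\sum_{v\in B(0,R)}t(v-u)+\frac{f*t(u)}{T(R)}\bigg)
\ \xrightarrow[R\to\infty]{}\ F(r).
\end{equation}
Indeed $T(R)\to\infty$, and for fixed $u$ we have $t(v-u)\sim\tau(v)$ as
$\|v\|\to\infty$, while $f*t(u)<\infty$ by~\eqref{conv}.

We have $F(R)<M+\eps$ for all large $R$. So by~\eqref{mean} and~\eqref{offdiag} we
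can choose radii $R_1<R_2<\cdots$, one after the other, such that for every $k$,
\[
F(R_k)<M+\eps,\qquad a(R_k)>M-2\eps,\qquad
b(R_i,R_k)<M+\eps\quad\text{for all }i<k .
\]
Fix $n\ge1$ and let $N=\frac1n(N_{R_1}+\dots+N_{R_n})$. By~\eqref{support} and the
Cauchy--Schwarz inequality, $\E[N]^2\le f(z)\,\E[N^2]$. We divide by $\tau(z)^2$
and let $\|z\|\to\infty$. Using~\eqref{diag} for the $n$ diagonal terms, we obtain
\[
\liminf_{\|z\|\to\infty}\frac{f(z)}{\tau(z)}
\ge\frac{(M-2\eps)^2}{M+\eps+C_{A,K}/n}.
\]
It remains to let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm.pcap}]
By~\eqref{ratio}, as $\|z\|\to\infty$,
\begin{equation}\label{sumrule}
\sum_{j=1}^{|A|}f_j(z)=\E\big[|\cC(z)\cap A|\big]=\sum_{a\in A}\tau(z-a)
\sim|A|\,\tau(z).
\end{equation}
Since $T(R)\to\infty$, this implies $\sum_jF_j(R)\to|A|$. Let
$m_j=\liminf_{\|z\|\to\infty}f_j(z)/\tau(z)$, which is finite.
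Proposition~\ref{prop.key} gives $\sum_jm_j\ge|A|$. Using~\eqref{sumrule} again,
\[
\limsup_{\|z\|\to\infty}\frac{f_1(z)}{\tau(z)}\le|A|-\sum_{j\ge2}m_j\le m_1
=\liminf_{\|z\|\to\infty}\frac{f_1(z)}{\tau(z)}.
\]
As $f_1(z)=\P(z\lr A)$, the theorem is proved.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor.IIC}]
As observed in~\cite{ASS}, inclusion-exclusion gives
\[
\P(z\lr A\mid z\lr w)=\frac{h_A(w)+\tau(w-z)-h_{A\cup\{z\}}(w)}{\tau(w-z)} .
\]
By Theorem~\ref{thm.pcap} this converges as $\|w\|\to\infty$, for every finite
$A$. The finite-dimensional distributions of a random set are affine combinations
of such hitting probabilities, so they converge too.
\end{proof}

\section{Hitting probabilities for the IIC}\label{sec.IIC}

We turn to Theorem~\ref{thm.IIC}. We now know that $h_A\sim\pcap(A)\,\tau$, where
$\pcap(A)\ge1$ because $A$ is nonempty. By Corollary~\ref{cor.IIC}
and~\eqref{ratio},
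\begin{equation}\label{IIChit}
\P\big(\cC_\infty(z)\cap A\ne\emptyset\big)
=\lim_{\|w\|\to\infty}\frac{\P(z\lr A,\ z\lr w)}{\tau(w)} .
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm.IIC}: the upper bound]
If $g\ge0$ is bounded by a constant multiple of $\tau^2$, then
\begin{equation}\label{dom}
\lim_{\|w\|\to\infty}\sum_yg(y)\,\frac{\tau(w-y)}{\tau(w)}=\sum_yg(y)<\infty .
\end{equation}
Indeed, the terms with $\|w-y\|<\|w\|/2$ contribute $O(\|w\|^{4-d})$, and
dominated convergence applies to the others. Fix $z$ and take
$g(y)=h_A(y)\tau(z-y)$. Then~\eqref{tree}, \eqref{IIChit} and~\eqref{dom} give
\[
\P\big(\cC_\infty(z)\cap A\ne\emptyset\big)\le h_A*\tau(z)
\le2\,\pcap(A)\cdot\tau*\tau(z)+C_A\,\tau(z),
\]
since $h_A\le2\,\pcap(A)\,\tau$ outside a finite set. For large $\|z\|$, the
required bound follows from~\eqref{conv}.
\end{proof}

\begin{remark}\label{rem.edges}
The IIC is often defined as the cluster of $z$ under the weak limit of the
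measures $\P(\,\cdot\mid z\lr w)$ on edge configurations. Formula~\eqref{IIChit}
holds with that definition too. Suppose that $z$ is connected to $w$ and to $A$,
but not to $A$ within $B(0,R)$. Then for some $y$ there is a self-avoiding open
path from $z$ to $A$ that visits $y$ and leaves $B(0,R)$, and disjointly $y\lr w$.
With $g$ as above, such a path exists with probability at most
$g_R(y)=\min\{g(y),\sum_{x\notin B(0,R)}g(x)\}$. By the BK inequality
and~\eqref{dom}, replacing $\{z\lr A\}$ in~\eqref{IIChit} by the local event that
$z\lr A$ within $B(0,R)$ changes the limit by at most $\sum_yg_R(y)$. This tends
to $0$ as $R\to\infty$.
\end{remark}

For the lower bound we join three clusters along a segment, instead of two. We use
the notation of Section~\ref{sec.pcap} with $j=1$. Put $u''=u+2Ke_1$, let
$J_u=L_u\cup L_{u'}$ be the segment from $u$ to $u''$, and define
\[
S_u=D_u\cap\big\{u''\lr w,\ w\nlr A\cup\{z\}\big\}.
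\]
In words, $A$, $z$ and $w$ are connected to $u$, $u'$ and $u''$ respectively, but
not to one another.

\begin{lemma}\label{lem.glue}
For all $K\ge1$ and $z,w\in\Z^d$,
\[
\P(z\lr A,\ z\lr w)\ge\frac{p^{2K}}{4K+1}\sum_u\P(S_u).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $S_u^+$ be the set of configurations obtained from those in $S_u$ by opening
$J_u$. Then $\P(S_u^+)\ge p^{2K}\P(S_u)$. On $S_u^+$ the segment $J_u$ is open and
is connected to each of $A$, $\{z\}$ and $\{w\}$, and closing it disconnects these
three sets from one another. In particular $S_u^+\subseteq\{z\lr A,\,z\lr w\}$.

There are $4K+1$ points $v$ for which $J_v$ shares a vertex with $J_u$. It is
therefore enough to show that $S_u^+\cap S_v^+=\emptyset$ for all other $v$.
Suppose that $\omega$ belongs to both events, and close $J_u$. The segment $J_v$
is still open, so it lies in a single cluster, which meets at most one of the
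three sets. The other two are joined to $J_u$ by open paths avoiding $J_v$. In
$\omega$ they are thus connected to each other without using $J_v$, which
contradicts $\omega\in S_v^+$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm.IIC}: the lower bound]
Let $\|z\|\ge16K$ and $\|z\|/4\le\|u\|\le\|z\|/2$. On $D_u$ the cluster of $z$ is
distinct from the clusters meeting $A$. So by the BK inequality,
\[
\P\big(D_u,\ x\lr A\cup\{z\}\big)
\le\P(u\lr A,\ x\lr A)\,\tau(z-u')+h_A(u)\,\P(u'\lr z,\ x\lr z).
\]
We apply Lemma~\ref{lem.avoid} with $U=A\cup\{z\}$ and $E=D_u$ to the points $u''$
and $w$, and bound $\P(D_u)$ from below by~\eqref{Du}. Writing
$\Psi(v)=\Phi_A(u,v)+\Phi_{\{z\}}(u',v)$, we get
\begin{equation}\label{Su}
\frac{\P(S_u)}{h_A(u)\,\tau(z-u')\,\tau(w-u'')}
\ge1-C\big(\Phi_A(u,u')+\Phi_A(u,z)+\Psi(u'')+\Psi(w)\big).
\end{equation}
By Theorem~\ref{thm.pcap} and~\eqref{twopoint}, we have $\beta_A(u)\le2^d$ once
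$\|z\|$ is large enough. Lemma~\ref{lem.triangle}, applied to $A$ and (after a
translation) to $\{0\}$, then gives for all $v$,
\[
\Phi_A(u,v)\le2^d\,\nabla(v-u)+C_A\nabla(v),\qquad
\Phi_{\{z\}}(u',v)\lesssim\nabla(v-u')+\nabla(v-z).
\]
Hence $\Psi(w)\to0$ as $\|w\|\to\infty$, and the other error terms in~\eqref{Su}
add up to at most $CK^{6-d}+C_A\|z\|^{6-d}$. Fix $K$ such that $CK^{6-d}\le1/4$.
This choice does not depend on $A$. For all sufficiently large $\|z\|$, and all
$u$ as above, we obtain
\[
\liminf_{\|w\|\to\infty}\frac{\P(S_u)}{\tau(w)}
\ge\frac12\,h_A(u)\,\tau(z-u')\gtrsim\pcap(A)\,\|z\|^{4-2d}.
\]
The number of such $u$ is of order $\|z\|^d$. Lemma~\ref{lem.glue}
and~\eqref{IIChit} now give
$\P(\cC_\infty(z)\cap A\ne\emptyset)\gtrsim\pcap(A)\,\|z\|^{4-d}$, as required.
\end{proof}

\end{document}
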